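\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\g}{\mathfrak{g}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Uminus}[1]{U^-[\overline{#1}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title{Category $\cO$ for all Borel subalgebras of quantum groups}
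\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Borel subalgebra of a quantum group is a right coideal subalgebra that is maximal among those whose finite-dimensional irreducible representations are one-dimensional. In contrast to the classical case, these subalgebras are not all isomorphic. We attach a category $\cO_B$ to every Borel subalgebra $B$ of $U_q(\g)$, for any semisimple $\g$ and $q$ not a root of unity, and prove that it is equivalent to an ordinary category $\cO$, compatibly with tensor products. We then determine the composition factors, the head and the socle of every module induced from a character of $B$. The multiplicities are those of Verma modules, but the head can be reducible. This settles the problems of Lentner and Vocke on these modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Highest weight theory for a semisimple Lie algebra $\g$ does not depend on the choice of a Borel subalgebra, because any two are conjugate. For the quantum group $U=U_q(\g)$ this argument is not available. Following a question of Heckenberger, Lentner and Vocke \cite{LV19} call a right coideal subalgebra \emph{basic} if all its finite-dimensional irreducible representations are one-dimensional, and a \emph{Borel subalgebra} if it is maximal among the basic ones. They discovered Borel subalgebras that look nothing like $U^{\geq0}$. For $\sl_2$ there is a family of quantum Weyl algebras, and in higher rank there are iterated extensions of such algebras.

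A character $\chi$ of a Borel subalgebra $B$ gives an induced module
$$V(B,\chi)=U\otimes_B\kk_\chi .$$
Every finite-dimensional irreducible $U$-module is a quotient of one of these, yet the Cartan part may act on $V(B,\chi)$ without eigenvectors. Problems 4.5--4.7 of \cite{LV19} ask whether $V(B,\chi)$ has a unique irreducible quotient, how it decomposes, and whether it belongs to a category $\cO$ with enough projectives and injectives. The submodules were determined there for $\sl_2$, and the induced modules were constructed for $\sl_3$ and, in \cite{LV17}, for one family in higher rank. We know of no further results on these problems.

The present article answers them for every Borel subalgebra in every type. No triangular decomposition of $B$ is assumed.\\

Let $\Lambda$ be the root lattice. For a lattice $2\Lambda\subset\Gamma\subset\Lambda$ we put
$$U_\Gamma=\langle\, E_iK_i^{-1},\;F_i,\;K_\mu\ (\mu\in\Gamma)\,\rangle .$$
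This is a right coideal subalgebra, and $U$ is free of rank $[\Lambda:\Gamma]$ over it. It has the usual category $\cO_\Gamma$, with Verma modules $M(\lambda)$ and irreducible modules $L(\lambda)$ for $\lambda\in\Gamma^*=\Hom(\Gamma,\kk^\times)$. Let $U_B$ be the smallest $U_\Gamma$ containing $B$. For a $U_B$-module $N$, let $N^{\fin}$ be the sum of its finite-dimensional $B$-submodules.

\begin{definition}
The category $\cO_B$ consists of all $U_B$-modules $N$ that are generated by a finite-dimensional $B$-submodule, and for which no subquotient of the $B$-module $N^{\fin}$ is a non-split extension of a character by itself.
\end{definition}

The second condition replaces the semisimplicity of the Cartan action, and for $B=U^{\geq0}$ we recover category $\cO$. We will associate to $B$ a set $\Sigma$ of pairwise orthogonal roots, the lattice
$$\Gamma=\{\nu\in\Lambda\mid(\nu,\beta^\vee)\in2\Z\text{ for all }\beta\in\Sigma\},$$
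and an embedding $\vartheta:B\to U_\Gamma\cap U^{\geq0}$.

\begin{thmA}
Let $B$ be any Borel subalgebra of $U$. Its characters are the $\chi_\lambda=\lambda\circ\vartheta$ for $\lambda\in\Gamma^*$. There is an equivalence of $\Rep(U)$-module categories
$$\cF_B:\cO_\Gamma\longrightarrow\cO_B,\qquad \cF_BM(\lambda)\cong U_B\otimes_B\kk_{\chi_\lambda},$$
which preserves submodule lattices. In particular, $\cO_B$ is closed under submodules and quotients, its objects have finite length, it has enough projectives and injectives, and it satisfies BGG reciprocity.
\end{thmA}

Theorem A is a substitute for the conjugacy of Borel subalgebras. Passing from $U_B$ to $U$ produces an effect without classical counterpart. For $\mu\in\Gamma^*$, let $\Phi(\mu)$ be the root subsystem spanned by those simple roots $\alpha_j$ for which $F_j$ is locally nilpotent on $L(\mu)$, and put
$$\Gamma(\mu)=\{\nu\in\Lambda\mid(\nu,\beta^\vee)\in2\Z\text{ for all }\beta\in\Sigma\setminus\Phi(\mu)\}.$$

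\begin{thmB}
The irreducible $U$-modules containing a $B$-eigenvector form a family of pairwise non-isomorphic modules $L_B(\mu,\eta)$, indexed by $\mu\in\Gamma^*$ and the characters $\eta$ of $\Gamma(\mu)/\Gamma$. For all $\lambda,\mu\in\Gamma^*$:
\begin{enumerate}[a)]
\item $V(B,\chi_\lambda)$ has finite length, its composition factors belong to this family, and
$$[V(B,\chi_\lambda):L_B(\mu,\eta)]=[M(\lambda):L(\mu)].$$
\item The head of $V(B,\chi_\lambda)$ is $\bigoplus_\eta L_B(\lambda,\eta)$. So there is a unique irreducible quotient iff $\Gamma(\lambda)=\Gamma$. The socle is always irreducible.
\item $V(B,\chi_\lambda)$ is irreducible iff $\lambda(2\beta)\neq q^{m(\beta,\beta)-2(\rho,\beta)}$ for all positive roots $\beta$ and integers $m\geq1$.
\item $L_B(\mu,\eta)$ is a weight module iff $\Sigma\subset\Phi(\mu)$. Otherwise $U^0$ has no eigenvector in it.
\end{enumerate}
\end{thmB}

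For $q$ transcendental and $\lambda$ integral, the numbers in a) are given by Kazhdan--Lusztig polynomials \cite{AM15}. By b), the irreducible quotient is unique up to twisting by sign automorphisms. It fails to be literally unique already for $\sl_3$.\\

The article is organized as follows.

Section 2 fixes notation and proves some facts on leading terms in coideal subalgebras. The method goes back to Letzter \cite[Sec.~4]{Let02}, and the main input is a classification by Heckenberger and Kolb \cite{HK11b}.

In Section 3 we study two operations. The first is Lusztig's reflection, whose use for coideal subalgebras is taken from \cite{HK11a}. The second is conjugation with a $q$-exponential of $F_iK_i$. For $\sl_2$, such elements are known as generalized group elements or vertex-IRF transformations \cite{Bab91,Ros00,Sto03}. The conjugation is only birational, like a quantum cluster mutation \cite{FG09}, so we call it a \emph{mutation}. Combined with a localization it gives a fully faithful functor. Localization functors of another kind are familiar for weight modules \cite{Mat00,Ped15}.

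In Section 4 we show that these operations connect every Borel subalgebra to $U^{\geq0}$. This takes the place of the conjectural description by graded algebras in \cite{LV19}, which we do not use.

Sections 5 and 6 prove Theorems A and B, and Section 7 treats $\sl_2$ and $\sl_3$.

\section{Preliminaries}

\subsection{Quantum groups}

Let $\kk$ be algebraically closed of characteristic $0$, and let $q\in\kk^\times$ be not a root of unity. We use the conventions of \cite{Jan96,LV19}, with $U^0=\kk[\Lambda]$, $K_i=K_{\alpha_i}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Put $e_i=E_iK_i^{-1}$, and let $G^+$ be the algebra generated by the $e_i$. Then $U=U^-U^0G^+$ is a triangular decomposition, and
$$\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta(e_i)=e_i\otimes K_i^{-1}+1\otimes e_i,$$
$$e_iF_j-q^{(\alpha_i,\alpha_j)}F_je_i=\delta_{ij}\,q_i^2\,\frac{1-K_i^{-2}}{q_i-q_i^{-1}}.$$
Exchanging $e_i$ with $F_i$ and fixing $U^0$ defines an algebra anti-automorphism $\sigma$, which is a coalgebra map. The algebra $U$ is graded by $\Lambda/2\Lambda$, with $e_i,F_i$ in degree $0$ and $K_\mu$ in degree $\mu$. The subalgebra $U_\Gamma$ is the sum of the components with degree in $\Gamma$.

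The \emph{$F$-degree} of $U^-_{-\beta}U^{\geq0}$ is the height of $\beta$, and the \emph{top part} of an element is its component of highest $F$-degree. The coproduct preserves the total $F$-degree.

We write $\Rep(U)$ for the finite-dimensional modules of type $1$. Together they are faithful \cite[5.11]{Jan96}. For $V\in\Rep(U)$ let $\Delta_V:U\to U\otimes\End(V)$ be induced by $\Delta$. A subspace $C$ is then a right coideal iff $\Delta_V(C)\subset C\otimes\End(V)$ for all $V$.

We will also use that the powers of $E_i$ and of $F_i$ are Ore sets. So the vectors in a module on which $E_i$, or $F_i$, is nilpotent form a submodule.

\subsection{Coideal subalgebras}

All coideal subalgebras are right coideal subalgebras. We write $C^{\leq0},C^0,C^{\geq0}$ for the intersections of $C$ with $U^{\leq0},U^0,U^{\geq0}$. The space $C^0$ is spanned by a submonoid $L_C$ of $\Lambda$.

For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, let $\Uminus{w}\subset U^-$ be generated by the elements $T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}F_{i_k}$. It is a $\Lambda$-graded coideal subalgebra that depends only on $w$.

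\begin{theorem}[\cite{HK11b}, Theorem 2.15, in the notation of \cite{LV19}]\label{HK}
Let $C\subset U^{\leq0}$ be a coideal subalgebra such that $L_C$ is a group. Then $C=\Uminus{w}_\phi\,\kk[L_C]$ for some $w\in W$ and some character $\phi$ of $\Uminus{w}$, where $\Uminus{w}_\phi=(\phi\otimes\id)\Delta(\Uminus{w})$.
\end{theorem}

It follows that the top parts of $C$ span $\Uminus{w}\kk[L_C]$, and that $F_i\in\Uminus{w}$ iff $C$ meets $F_i+\kk K_i^{-1}$. This happens for some $i$ unless $C=C^0$. Applying $\sigma$ gives the same statements for $U^{\geq0}$.

\begin{lemma}\label{top}
Let $C\subset U$ be a right coideal and $u\in C$.
\begin{enumerate}[a)]
\item Write $u=\sum z_ax_a$ with $z_a\in U^{\leq0}$ and $(x_a)$ a homogeneous basis of $G^+$. If $x_b$ has maximal height among the $x_a$ that occur, then $z_b\in C^{\leq0}$.
\item Write $u=\sum f_az_a$ with $z_a\in U^{\geq0}$ and $(f_a)$ a homogeneous basis of $U^-$. If $f_b$ has maximal $F$-degree among the $f_a$ that occur, then $z_b\in C^{\geq0}$.
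\end{enumerate}
\end{lemma}
\begin{proof}
The functional $h(zx_a)=\varepsilon(z)\delta_{ab}$ satisfies $(\id\otimes h)\Delta(u)=z_b$. Part b) follows by applying $\sigma$.
\end{proof}

Define skew derivations $\partial_j$ of $U^-$ by $\Delta(f)=1\otimes f+\sum_jF_j\otimes K_j^{-1}\partial_j(f)+\cdots$.

\begin{lemma}\label{noF}
Let $C$ be a coideal subalgebra such that $L_C$ is a group and $C$ does not meet $F_i+\kk K_i^{-1}$. Then $C\cap F_iU=0$.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{top} a) and Theorem \ref{HK} give a nonzero element $F_if\in\Uminus{w}$ with $f\in U^-$, where $F_i\notin\Uminus{w}$. The latter implies that $\partial_i$ vanishes on $\Uminus{w}$. But $\partial_i(F_if)=f+q_i^{-2}F_i\partial_if$. Taking $m$ maximal with $\partial_i^mf\neq0$, we get
$$\partial_i^{m+1}(F_if)=(1+q_i^{-2}+\cdots+q_i^{-2m})\,\partial_i^mf\neq0 .\qedhere$$
\end{proof}

The next statement is a version of Goursat's lemma.

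\begin{proposition}\label{goursat}
Let $C$ be a coideal subalgebra with $C^{\leq0}=\kk[L]$ for a group $L$. Then there are a set $I$ of indices and elements $b_i\in C\cap(F_i+U^{\geq0})$, $i\in I$, such that $C$ is spanned by the products $b_{i_1}\cdots b_{i_l}z$ with $z\in C^{\geq0}$.
\end{proposition}
\begin{proof}
\emph{Step 1.} The top parts of $C$ span a right coideal $\bar C$. The intersection $\bar C\cap U^{\leq0}$ is a coideal subalgebra graded by $F$-degree, so it equals $R\,\kk[L]$ for some $R=\Uminus{w}$.

Extend a homogeneous basis of $R$ to one of $U^-$, and expand a top part as $\sum f_az_a$. By Lemma \ref{top} b) all $z_a$ lie in $C^{\geq0}$, so the terms with $f_a\in R$ lie in $\bar C$. The sum of the other terms is then zero, by Lemma \ref{top} a) applied to $\bar C$. Hence
$$C=\textstyle\sum_d\tilde d\,C^{\geq0},$$
where $d$ runs over a homogeneous basis of $R$ and $\tilde d\in C$ is any element with top part $d$. It remains to show that $R$ is generated by some of the $F_i$.

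\emph{Step 2.} Define $\pi:U\to U^-$ by $\pi(fz)=f\varepsilon(z)$ for $f\in U^-$, $z\in U^{\geq0}$. By Step 1, the top parts of $\pi(C)$ span $R$. We claim that
\begin{equation}\label{left}
\pi\big((\xi\otimes\id)\Delta u\big)\in\pi(C)\qquad\text{for all }u\in C,\ \xi\in U^*.
\end{equation}
Since $L\cap L^\perp=0$, Lemma \ref{top} a) shows that the map
$$U\to\kk[\Lambda/L^\perp]\otimes G^+,\qquad fK_\mu x\mapsto\varepsilon(f)K_\mu\otimes x,$$
is injective on $C$. The left tensor factors of $\Delta u$ span a finite-dimensional subspace of $C$. By linearity we may therefore assume $\xi(fz)=\varepsilon(f)h(z)$, where $h$ is supported in one weight space of $U^{\geq0}$ and $h(K_\nu z)=h(z)$ for $\nu\in L^\perp$.

We may also assume that $u$ is an eigenvector for conjugation by $\kk[L]$. Write $u=\sum f_az_a$ with $f_a\in U^-_{-\beta_a}$ and $z_a$ homogeneous. The left side of \eqref{left} is $\sum h(z_a)f_a$. All $\beta_a$ for which $z_a$ lies in the given weight space are congruent to one $\beta$ modulo $L^\perp$. For $\xi'(fz)=\varepsilon(f)h(K_\beta z)$ we obtain
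$$\pi\big((\id\otimes\xi')\Delta u\big)=\sum h(K_{\beta-\beta_a}z_a)f_a=\sum h(z_a)f_a .$$
This lies in $\pi(C)$, which proves \eqref{left}.

\emph{Step 3.} Apply \eqref{left} to $u=\tilde d$, with $\xi(fz)$ equal to $\varepsilon(z)$ times the coefficient of $F_j$ in $f$. This shows $\partial_jR\subset R$. As a right coideal, $R$ is also stable under the analogous derivations acting from the right.

Let $d\in R$ be homogeneous and nonzero, and suppose that $\alpha_k$ occurs in its degree. By the non-degeneracy of the standard pairing, the iterated coproduct of $d$ contains a term $F_{j_1}\otimes\cdots\otimes F_{j_l}$, up to factors in $U^0$, and one of the indices is $k$. Removing the other indices by derivations from the left and from the right gives $F_k\in R$.
\end{proof}

\begin{definition}
A coideal subalgebra $C$ is \emph{solvable} if every $V\in\Rep(U)$ has a complete flag of $C$-submodules.
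\end{definition}

Basic coideal subalgebras are solvable, and $\sigma$ preserves solvability by duality. Solvability depends only on the images in the finite-dimensional algebras $\End(V)$. So every solvable $C$ lies in a maximal solvable one, and for a maximal one $L_C$ is a group.

\begin{lemma}\label{nosl2}
A solvable $C$ cannot contain both $e_i$ and an element $b\in F_i+U^{\geq0}$.
\end{lemma}
\begin{proof}
On every $V\in\Rep(U)$ the element $e_i$ would be strictly triangular, so $e_ib$ would be nilpotent. But $e_ib$ has a nonzero eigenvalue on the highest weight vector of $L(\rho)$.
\end{proof}

\subsection{Quantum group representation theory}\label{O}

Let $U^{\geq0}_\Gamma=\kk[\Gamma]G^+$. Since $\Lambda$ acts freely on $\Gamma^*$ by multiplication with $q^{(\nu,-)}$, the finite-dimensional irreducible $U_\Gamma^{\geq0}$-modules are the characters $\lambda\in\Gamma^*$, extended by $e_i\mapsto0$. The filtration by generalized weight spaces shows that $\kk[\Gamma]$ is semisimple on a finite-dimensional $U^{\geq0}_\Gamma$-module iff no subquotient is a non-split self-extension of a character.

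The category $\cO_\Gamma$ consists of the finitely generated $U_\Gamma$-modules that are $U_\Gamma^{\geq0}$-locally finite and $\kk[\Gamma]$-semisimple. Choose an extension of $\lambda\in\Gamma^*$ to $\Lambda$. This identifies the summand of $\cO_\Gamma$ with weights in $\lambda q^\Lambda$ with a summand of category $\cO$ for $U$. Hence the following standard facts apply.
\begin{itemize}
\item $\cO_\Gamma$ is closed under subquotients and under tensoring with $\Rep(U)$. It has finite length, enough projectives and injectives, and BGG reciprocity, see e.g. \cite{Kha15}.
\item $M(\lambda)$ has irreducible head and socle. It is irreducible iff the condition in Theorem B c) holds \cite[Prop.~1.9]{DK90}.
\end{itemize}

\section{Reflections and mutations}

\subsection{Reflections}

Lusztig's automorphism $T_i$ is conjugation by a natural operator on the modules in $\Rep(U)$, which we also denote by $T_i$. On a tensor product,
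$$T_i^{-1}=\Big(1+\sum_{l>0}c_lF_i^l\otimes E_i^l\Big)(T_i^{-1}\otimes T_i^{-1})$$
for certain scalars $c_l$ \cite[Prop.~5.3.4]{Lus93}. Now $T_i(F_i)\in\kk^\times e_i$. So the operator $g=T_i^{-1}$ satisfies
\begin{equation}\label{cocycle}
g|_{V'\otimes V}=(g\otimes1)\,J_V
\end{equation}
for an invertible $J_V\in\kk[e_i]\otimes\End(V)$ independent of $V'$. For $\theta(u)=g^{-1}ug$ this gives
\begin{equation}\label{twist}
\Delta_V(\theta u)=J_V^{-1}\cdot(\theta\otimes\id)(\Delta_Vu)\cdot J_V .
\end{equation}
Hence $T_i$ maps the coideal subalgebras containing $F_i$ bijectively to those containing $e_i$. It preserves solvability and maximal solvability, and $T_i(U_\Gamma)=U_{s_i\Gamma}$.

\subsection{Mutations}\label{mut}

Fix an index $i$ and $c\in\kk^\times$. We abbreviate $E,F,K=E_i,F_i,K_i$ and put
$$t=q_i^{-2},\qquad X=FK,\qquad\psi(z)=\sum_{n\geq0}\frac{z^n}{(1-t)\cdots(1-t^n)}.$$
Then $KX=tXK$ and $\Delta X=X\otimes1+K\otimes X$. We have $\psi(tz)=(1-z)\psi(z)$, and $\psi(a+b)=\psi(a)\psi(b)$ whenever $ba=tab$.

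Let $\widehat U$ be the algebra of formal sums $\sum_{n\leq n_0}u_n$ whose \emph{components} $u_n\in U$ satisfy $Ku_nK^{-1}=q_i^nu_n$. It acts faithfully on $\Rep(U)$. The element
$$g=\psi(cX)\in\widehat U$$
satisfies \eqref{cocycle} with $J_V=\psi(cK\otimes X)\in\kk[K]\otimes\End(V)$. So \eqref{twist} holds for $\theta(u)=g^{-1}ug\in\widehat U$. We have $\theta(X)=X$ and
\begin{equation}\label{thetaK}
\theta(K_\mu)=\frac{\psi(cq^{-(\mu,\alpha_i)}X)}{\psi(cX)}\,K_\mu,\qquad\theta(K)=(1-cX)K .
\end{equation}
Put $\gamma=c\,(1-t)^{-1}(q_i-q_i^{-1})^{-1}$. By induction,
$$EX^n=t^nX^nE+\frac{1-t^n}{(1-t)(q_i-q_i^{-1})}\,X^{n-1}(t^{n-1}K^2-1),$$
and summing over $n$ gives $\theta(E+\gamma)=(1-cX)(E+\gamma K^2)$. Define
$$y_a=K^{-1}(1-aX)=K^{-1}-at^{-1}F,\qquad y=y_c,\qquad x=K^{-1}(E+\gamma).$$
Then
\begin{equation}\label{weyl}
\theta(y)=K^{-1},\qquad\theta(x)=K^{-1}E+\gamma K,\qquad yx-txy=(1-t)\gamma .
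\end{equation}
Up to scalars, $x$ and $y$ are the generators of the quantum Weyl algebra in \cite[Example 3.5]{LV19}.

Let $\Lambda_i=\{\mu\in\Lambda\mid(\mu,\alpha_i^\vee)\in2\Z\}$. For the rest of this section we fix a lattice $\Gamma$ with $2\Lambda+\Z\alpha_i\subset\Gamma\subset\Lambda_i$, and put
$$A=\{u\in U_\Gamma\mid\theta(u)\in U\}.$$
As $\theta$ preserves degrees modulo $\Gamma$, we have $\theta(A)\subset U_\Gamma$. By \eqref{twist}, $A$ is a coideal subalgebra. It contains $K,X,x,y$.

\begin{lemma}\label{rational}
\begin{enumerate}[a)]
\item For $u\in U_\Gamma$ and $n\gg0$ we have $K^nu,\,uK^n\in A$ and $K^{-n}u,\,uK^{-n}\in\theta(A)$. So the inclusion identifies $U_\Gamma$ with the Ore localization $A[K^{-1}]$, and $\theta$ identifies it with $A[y^{-1}]$.
\item For $u\in U$, almost all components of $\theta(u)$ lie in $FU$.
\item If $u\in U$ and $\theta(u)\in U$, then $u\in U_{\Lambda_i}$.
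\end{enumerate}
\end{lemma}
\begin{proof}
a) Weight vectors commute with $K$ up to scalars, so it suffices to treat generators. The elements $e_j$ for $j\neq i$ and $K_\mu$ for $\mu\perp\alpha_i$ commute with $X$, and $\Gamma=\Z\alpha_i+(\Gamma\cap\alpha_i^\perp)$. For $K^{\pm1}$, $F=XK^{-1}$ and $te_i=x-\gamma K^{-1}$ the claim follows from \eqref{thetaK} and \eqref{weyl}.

Let $j\neq i$ and $m=-(\alpha_j,\alpha_i^\vee)$. Let $\sL,\sR$ be left and right multiplication by $X$. The Serre relation reads
$$\prod_{k=0}^m(\sR-t^k\sL)\,F_j=0 .$$
Now $\theta=\psi(c\sR)/\psi(c\sL)$, and on the line $\sR=t^k\sL$ this series is a polynomial of degree $k$. So its homogeneous parts of degree greater than $m$ are divisible by the product above, and $F_j\in A$. Likewise $\prod_{k=0}^m(\sL-t^k\sR)$ kills $K^{-m}F_j$, which gives $K^{-m}F_j\in\theta(A)$.

b) Take $\Gamma=\Lambda_i$. By a), $u$ is a sum of elements $K_\mu a$ with $a\in A$. Now use \eqref{thetaK}.

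c) Again take $\Gamma=\Lambda_i$, which has index at most $2$. We may assume that $u$ is homogeneous of odd degree, so $u=K_\mu a$ with $a\in A$ and $m=(\mu,\alpha_i^\vee)$ odd. Then $\theta(u)=h(X)K_\mu\theta(a)$ for a series $h$ with
$$h(tz)/h(z)=(1-cq_i^{-m}z)/(1-cz).$$
Since $q_i^m\notin t^\Z$, the series $h$ is not a rational function. As $U$ is a free left $\kk[X]$-module with a homogeneous basis, $\theta(u)\in U$ forces $a=0$.
\end{proof}

\subsection{The mutation functor}

For a $U_\Gamma$-module $M$ let $\theta^*M$ be its pullback to $A$, and put
$$\cF M=U_\Gamma\otimes_A\theta^*M .$$
This is the localization of $\theta^*M$ at $K$, so $\cF$ is exact. For a $U_\Gamma$-module $N$, let $\cG N$ be the space of vectors killed by a polynomial in $y$ with nonzero constant term.

\begin{proposition}\label{functor}
The space $\cG N$ is an $A$-submodule, and it equals $\theta^*$ of a unique $U_\Gamma$-module, on which $K$ is locally finite. Let $M$ be a $U_\Gamma$-module on which $K$ is locally finite.
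\begin{enumerate}[a)]
\item We have $\Hom(\cF M,N)=\Hom(M,\cG N)$ and $M\cong\cG\cF M$. The modules of the form $\cF M$ are exactly the modules $N$ generated by $\cG N$.
\item The map $N'\mapsto N'\cap M$ is a bijection from the submodules of $\cF M$ to those of $M$.
\item There are isomorphisms $\cF(M\otimes V)\cong\cF M\otimes V$ for $V\in\Rep(U)$ that make $\cF$ a module functor.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $a\in A$ and $n\in\cG N$, say $h(y)n=0$ with $h(0)\neq0$. The element $\theta(a)$ has finitely many components, and $\theta(y)=K^{-1}$. So the linear map
$$\kk[u,v]\to N,\qquad u^jv^l\mapsto y^ja\,y^ln,$$
kills the ideal generated by $h(v)$ and a product $\prod_s(u-\zeta_sv)$ with all $\zeta_s\neq0$. The quotient by this ideal is finite-dimensional, and $u$ is invertible in it. Hence $an\in\cG N$. Since $y$ is bijective and locally finite on $\cG N$, the action extends uniquely to $A[y^{-1}]\cong U_\Gamma$. This proves the first assertion and the adjunction.

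The element $\theta(K)=(1-cX)K$ acts injectively on every module on which $K$ is locally finite. Indeed, $X$ multiplies generalized eigenvalues of $K$ by $t$, which has infinite order, so it suffices to look at an extreme component. Hence $M\subset\cG\cF M\subset\cF M$. On the quotient $\cG\cF M/M$ the element $K$ is locally finite and $\theta(K)$ is locally nilpotent, so this quotient is zero. By exactness of localization, $\cF\cG N\to N$ is injective, and its image is the submodule generated by $\cG N$. This gives a).

A submodule $N'\subset\cF M$ is the localization of $N'\cap M=\cG N'$. This gives b).

By \eqref{twist}, $J_V$ is an isomorphism of $A$-modules $\theta^*(M\otimes V)\to\theta^*M\otimes V$. As $K$ is grouplike, the target localizes to $\cF M\otimes V$. Computing $g$ on a triple tensor product in two ways gives
$$J_{V\otimes V'}=(J_V\otimes1)\,(\Delta_V\otimes\id)(J_{V'}),$$
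which is the compatibility with associativity.
\end{proof}

\begin{lemma}\label{dichotomy}
Let $M$ be irreducible, with $K$ locally finite.
\begin{enumerate}[a)]
\item If $F$ is locally nilpotent on $M$, then $\cF M\cong M$.
\item Otherwise $y_a$ has no eigenvector in $\cF M$ for any $a\notin ct^\Z$. This includes $y_0=K^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case a), $g$ acts on $M$ and is an isomorphism of $A$-modules $\theta^*M\to M$.

In case b), $X$ is injective on $M$. The subspaces $N_k=K^{-k}M$, $k\in\Z$, form an increasing exhaustive filtration of $\cF M$. For $k>0$ we have $N_{-k}=h_k(X)M$ for a polynomial $h_k$ of degree $k$ with $h_k(0)=1$. So every nonzero element of $N_{-k}$ has two nonzero components whose generalized eigenvalues, for the original action of $K$ on $M$, have ratio $t^j$ with $j\geq k$. Thus $\bigcap_kN_k=0$.

In $\cF M$ we compute, for $m\in M$,
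$$y_aK^{-k}m=(at^k/c)\,K^{-k}ym+(1-at^k/c)\,K^{-k-1}m .$$
Hence $y_a$ maps $N_k\setminus N_{k-1}$ into $N_{k+1}\setminus N_k$.
\end{proof}

\section{The structure of Borel subalgebras}

\subsection{Chains}

\begin{definition}
A \emph{chain} for $B$ is a sequence $B=B_0,B_1,\dots,B_m=U^{\geq0}$ in which each \emph{step} $k=1,\dots,m$ has one of the following forms, for some index $i=i_k$.
\begin{itemize}
\item \emph{Reflection:} $e_i\in B_k$, $g_k=T_i^{-1}$ and $B_{k-1}=T_i^{-1}(B_k)$.
\item \emph{Mutation:} $e_i,K_i^{\pm1}\in B_k$, $g_k=\psi(cF_iK_i)$ for some $c\neq0$, and
$$B_{k-1}=\{u\in U\mid g_k^{-1}ug_k\in B_k\}.$$
\end{itemize}
\end{definition}

\begin{theorem}\label{chain}
Every maximal solvable coideal subalgebra has a chain and is basic. Hence the Borel subalgebras are exactly the maximal solvable coideal subalgebras.
\end{theorem}

We first describe the data attached to a chain. Put $\theta_k(u)=g_k^{-1}ug_k$ and $g_B=g_1\cdots g_m$, and let
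$$\vartheta:B\to U^{\geq0},\qquad\vartheta(b)=g_B^{-1}b\,g_B .$$
Let $r_k\in W$ be the product $s_{i_m}\cdots s_{i_{k+1}}$, where the mutation steps are omitted. For a mutation step $k$ put $\beta_k=r_k\alpha_{i_k}$, and let $\Sigma$ be the set of these roots. Define $\Gamma$ as in the introduction, and put
$$\Gamma_k=r_k^{-1}\Gamma,\qquad D_k=B_k\cap U_{\Gamma_k}.$$

\begin{lemma}\label{chainlemma}
Suppose that $B$ has a chain.
\begin{enumerate}[a)]
\item All $B_k$ are solvable coideal subalgebras, and all $L_{B_k}$ are groups. The roots $\beta_k$ are pairwise orthogonal, and $\vartheta(K_\mu)=K_{r_0\mu}$ for $\mu\in L_B$.
\item Pullback along $\theta_k$ identifies the finite-dimensional modules of $D_k$ with those of $D_{k-1}$, including their submodules.
\item We have $B=D_0$ and $U_B=U_{\Gamma_0}$, and $B$ is basic.
\item If $V,V'\in\Rep(U)$ and $M\subset V'$ is $U^{\geq0}$-stable, then $g_B(M\otimes V)=g_BM\otimes V$.
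\end{enumerate}
\end{lemma}
\begin{proof}
We argue by downward induction on $k$. In each step the left tensor factors of $J_V^{\pm1}$ lie in $B_k$. So \eqref{twist} shows that $B_{k-1}$ is a coideal subalgebra, and \eqref{cocycle} gives d). Applying $g_k$ to flags shows that $B_{k-1}$ is solvable. For the remaining claims only mutation steps need an argument.

a) By Lemmas \ref{nosl2} and \ref{noF} we have $B_k\cap F_iU=0$. If $(\mu,\alpha_i)\neq0$, then by \eqref{thetaK} some component of $\theta_k(K_\mu)$ is a nonzero multiple of $XK_\mu$. Since $B_k\ni K_i^{\pm1}$ contains the components of its elements, we get $L_{B_{k-1}}=L_{B_k}\cap\alpha_i^\perp$. This implies a). In particular Lemma \ref{rational} applies to the lattice $\Gamma_k=\Gamma_{k-1}$.

b) By Lemma \ref{rational} a), $\theta_k$ identifies $D_k$ with $D_{k-1}[y^{-1}]$. By \eqref{weyl}, $D_{k-1}$ contains $x$. If $yv=0$ for a vector $v\neq0$, then $yx^nv=(1-t^n)\gamma\,x^{n-1}v$, so the $x^nv$ are linearly independent. Hence $y$ is invertible on every finite-dimensional $D_{k-1}$-module.

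c) If $B_k\subset U_{\Gamma'}$, then $\alpha_i\in\Gamma'$, so $\theta_k$ preserves degrees modulo $\Gamma'$. With Lemma \ref{rational} c) we get $B_{k-1}\subset U_{\Gamma'\cap\Lambda_i}$. By induction $B\subset U_{\Gamma_0}$.

Conversely, if $D_{k-1}\subset U_{\Gamma'}$, then $\alpha_i\in\Gamma'$ because $y\in D_{k-1}$, and hence $D_k\subset U_{\Gamma'}$. Since $D_m=U_\Gamma^{\geq0}$, the lattice $\Gamma_0$ is minimal. Finally, $B$ is basic by b) and Section \ref{O}.
\end{proof}

\subsection{Maximal solvable coideal subalgebras}

The first lemma produces a mutation step, and the second supplies the element $e_i$ that such a step requires.

\begin{lemma}\label{descend}
Let $C$ be maximal solvable with $y=y_c\in C$ and $F_i\notin C$, in the notation of Section \ref{mut}. Then $L_C\perp\alpha_i$, and
$$C=\{u\in U\mid\theta(u)\in D\}$$
for a maximal solvable $D$ with $L_D\supset L_C+\Z\alpha_i$ and $F_i\notin D$.
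\end{lemma}
\begin{proof}
For $\mu\in L_C$ the element $K_\mu yK_\mu^{-1}-y$ is a multiple of $F_i$, so $\mu\perp\alpha_i$.

Let $D'$ be generated by $K^{\pm1}$ and all components of all elements of $\theta(C)$. By \eqref{twist} it is a coideal subalgebra. If we apply $g^{-1}$ to a flag of $C$-submodules, we obtain a flag stable under $\theta(C)$. As $K^{-1}\in\theta(C)$, this flag is graded by the eigenvalues of $K$, so it is stable under $D'$. Thus $D'$ is solvable. Let $D\supset D'$ be maximal solvable.

The elements $u\in U$ for which all components of $\theta(u)$ lie in $D$ form a solvable coideal subalgebra, again by \eqref{twist}. It contains $C$, so it equals $C$. If $F_i\in D$, then $X\in C$ and hence $K\in C$, contrary to $L_C\perp\alpha_i$. So $F_i\notin D$, and $D\cap F_iU=0$ by Lemma \ref{noF}. By Lemma \ref{rational} b), $\theta(u)$ therefore has only finitely many nonzero components for $u\in C$.
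\end{proof}

\begin{lemma}\label{braid}
Let $D$ be maximal solvable and have a chain. If $K_i\in D$, then $e_i\in D$ or $F_i\in D$.
\end{lemma}
\begin{proof}
Let $v_\rho$ be a highest weight vector of $V=L(\rho)$, and put $v=g_Dv_\rho$. By Lemma \ref{chainlemma} a) we have $K_iv=q_i^nv$ with $n=(\rho,r_0\alpha_i^\vee)\neq0$.

Let $M$ be a $U^{\geq0}$-submodule of some $V'\in\Rep(U)$. By Lemma \ref{chainlemma} d), we have $g_D(v_\rho\otimes M)=v\otimes M'$ for a subspace $M'$ with $\dim M'=\dim M$. After fixing a suitable root of $q$, there are two braidings $V\otimes V'\to V'\otimes V$ \cite[Ch.~7]{Jan96}. They are the flip composed with
$$q^{(-,-)}\Big(1+\sum_j(q_j-q_j^{-1})F_j\otimes E_j+\cdots\Big)$$
and with
$$\Big(1-\sum_j(q_j-q_j^{-1})E_j\otimes F_j+\cdots\Big)q^{-(-,-)} .$$
Both commute with $g_D$ and send $v_\rho\otimes M$ into $M\otimes V$. By Lemma \ref{chainlemma} d) again, both send $v\otimes M'$ into $g_DM\otimes V$.

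Suppose $n>0$. Take the linear form with value $1$ on $\alpha_i$ and $2$ on the other simple roots. Let $v_\lambda\neq0$ be a weight component of $v$ on whose weight this form is maximal, and let $H$ be the operator $q^{(\lambda,-)}$ on $V'$. Note that $F_iv_\lambda\neq0$, and that $v$ has no component of weight $\lambda-\alpha_i$.

Apply the first braiding to $v\otimes m$ with $m\in M'$. The components whose $V$-factor has weight $\lambda$ and $\lambda-\alpha_i$ are
$$Hm\otimes v_\lambda\qquad\text{and}\qquad(q_i-q_i^{-1})\,HK_i^{-1}E_im\otimes F_iv_\lambda .$$
Hence $HM'=g_DM$, and this space is stable under $HK_i^{-1}E_iH^{-1}\in\kk^\times e_i$.

Now let $M$ run through a filtration of $V'$ whose layers are the weight spaces. On the layers of the filtration $g_DM$ the algebra $D$ acts by scalars. In particular $K_i$ does, so $e_i$ acts by zero. Thus $\langle D,e_i\rangle$ is solvable, and $e_i\in D$.

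For $n<0$, the same argument with the second braiding and a minimal weight gives $F_i\in D$.
\end{proof}

It remains to treat the case in which no step is possible. The elements appearing in the next proof are of the kind known from quantum symmetric pairs, and the relation in Case 2 is obtained as in \cite{Let02}.

\begin{lemma}\label{terminal}
Let $C$ be maximal solvable with $C^{\leq0}=C^0$. Assume that $e_j\in C$ whenever $C$ meets $e_j+\kk K_j^{-1}$. Then $C=U^{\geq0}$.
\end{lemma}
\begin{proof}
Put $L=L_C$, and take $I$ and $b_i$ from Proposition \ref{goursat}. It suffices to show that $I$ is empty, so suppose it is not.

Let $U_I$ be generated by $U^0$ and the $e_i,F_i$ with $i\in I$. Let $P=U_IU^{\geq0}$, which contains $C$, and let $p:P\to U_I$ be the Hopf algebra projection killing all $e_k$ with $k\notin I$. Each $V\in\Rep(U)$ has a $P$-stable filtration such that $P$ acts on the associated graded module as it acts on $V$ through $p$. So $p(C)$ is solvable. Moreover, for any solvable coideal subalgebra $D$ with $p(C)\subset D\subset U_I$, the coideal subalgebra
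$$\{u\in P\mid(p\otimes\id)\Delta u\in D\otimes P\}$$
is solvable and contains $C$ and $D$. By maximality,
\begin{equation}\label{levi}
D\subset C\quad\text{for every such }D .
\end{equation}
In particular $C_I:=p(C)=C\cap U_I$, and we may assume $b_i\in C_I$. By the hypothesis, Lemma \ref{nosl2} and Theorem \ref{HK}, we have $C_I^{\geq0}=\kk[L]$. So $C_I$ is generated by $\kk[L]$ and the $b_i$.

For $u=b_i-F_i$, the element $\Delta u-u\otimes K_i^{-1}$ lies in $C_I^{\geq0}\otimes U=\kk[L]\otimes U$. Since $G^+$ has no primitive elements of height greater than $1$, we get, modulo $\kk[L]$,
$$b_i=F_i+\sum_{j\in I}a_{ij}E_jK_i^{-1}+c_iK_i^{-1},\qquad\alpha_i-\alpha_j\in L\text{ whenever }a_{ij}\neq0 .$$
We may take $b_i$ to be an eigenvector for conjugation by $\kk[L]$. Then $a_{ij}\neq0$ also implies $\alpha_i+\alpha_j\perp L$. So the isometry that is $-1$ on $L$ and $+1$ on $L^\perp$ sends $\alpha_i$ to $\alpha_j$. Some $a_{ij}$ is nonzero, because $C^{\leq0}=C^0$. Thus exactly one index $j=\tau(i)$ occurs, and $\tau$ is an isometric involution of $I$.

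\emph{Case 1: $j=\tau(i)\neq i$ for some $i$.} Then
$$b_i=F_i+aE_jK_i^{-1},\qquad b_j=F_j+a'E_iK_j^{-1},\qquad aa'\neq0 .$$
Both have nonzero weight for $K_iK_j^{-1}$. So they are nilpotent on $\Rep(U)$, and by solvability so are $b_ib_j$ and $b_jb_i$. Let $v$ be a highest weight vector of fundamental weight $\omega_i$.

If $\alpha_i\perp\alpha_j$, then $b_jb_iv=a'v$, a contradiction. Otherwise $\alpha_i,\alpha_j$ span a system $A_2$, and
$$b_ib_j\,F_iv=(a+q_i^{-1}a')\,F_iv .$$
So $a+q_i^{-1}a'=0$, and by symmetry $a'+q_i^{-1}a=0$. This is impossible, since $q_i^2\neq1$.

From now on $\tau=\id$. So $L\perp\alpha_k$ and $b_k=F_k+a_ke_k+c_kK_k^{-1}$ with $a_k\neq0$, for all $k\in I$. We can choose the parameter $c$ of Section \ref{mut} such that $b_k$ is a linear combination of the corresponding elements $x^{(k)},y^{(k)}$. Indeed, this is a quadratic equation for $c$ with nonzero leading and constant coefficients.

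\emph{Case 2: $(\alpha_j,\alpha_i^\vee)=-1$ for some $i,j\in I$.} By the Serre relation, the element
$$Z=b_i^2b_j-(q_i+q_i^{-1})\,b_ib_jb_i+b_jb_i^2$$
has $F$-degree at most $2$. It lies in the rank two quantum group $U'$ of $\alpha_i,\alpha_j$, and $C^{\geq0}\cap U'=\kk$. By repeated use of Lemma \ref{top} b), $Z$ is a polynomial of degree at most $2$ in $b_i,b_j$.

There is a second $\Lambda/2\Lambda$-grading of $U$, with $e_k,F_k,K_k$ all in degree $\alpha_k$. It forces $Z\in\kk b_j$. Evaluating on characters of $C$, we find $\zeta\in\kk$ such that $b_j(b_i^2-\zeta^2)$ is nilpotent on $\Rep(U)$.

The character of $V=L(N\rho)$ is $e^{N\rho}\prod_{\beta>0}(1+e^{-\beta}+\cdots+e^{-N\beta})$. So each eigenspace of $K_k$ has dimension at most $\dim V/(N+1)$. By \eqref{weyl}, $b_k$ is conjugate on $V$ to a triangular operator with diagonal $\kappa K_k+\kappa'K_k^{-1}$, where $\kappa\kappa'\neq0$. So each eigenvalue of $b_k$ has algebraic multiplicity at most $2\dim V/(N+1)$. On every composition factor we have $b_j=0$ or $b_i=\pm\zeta$. Hence $\dim V\leq6\dim V/(N+1)$, which is false for $N\geq6$.

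\emph{Case 3: the $\alpha_k$, $k\in I$, are pairwise orthogonal.} The algebra $D$ generated by $\kk[L]$ and all $x^{(k)},y^{(k)}$ is a coideal subalgebra containing $C_I$. The product of the corresponding $q$-exponentials conjugates it into $U^{\geq0}$, so it is solvable. By \eqref{levi} we get $y^{(k)}\in C$, contrary to $C^{\leq0}=C^0$.
\end{proof}

\subsection{Proof of Theorem \ref{chain}}

We use downward induction on the rank of $L_C$, for $C$ maximal solvable.

Suppose first that $C$ meets $F_i+\kk K_i^{-1}$ but does not contain $F_i$. The algebra $D$ from Lemma \ref{descend} has larger rank, so it has a chain, and $e_i\in D$ by Lemma \ref{braid}. Thus $C$ has a chain. By \eqref{weyl} it also meets $e_i+\kk K_i^{-1}$.

Suppose next that $C^{\leq0}=C^0$. If $C$ met $e_j+\kk K_j^{-1}$ without containing $e_j$, then the previous paragraph, applied to $\sigma(C)$, would show that $C$ meets $F_j+\kk K_j^{-1}$. So Lemma \ref{terminal} applies, and $C=U^{\geq0}$.

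By Theorem \ref{HK}, in all other cases $C$ contains some $F_i$. We then replace $C$ by $T_i(C)$, which is maximal solvable of the same rank. It remains to see that this cannot continue forever.

Suppose that the indices used so far form a reduced expression of $w$. Then the original algebra contains $\Uminus{w}$. If $\ell(ws_j)<\ell(w)$, choose a reduced expression of $w$ ending in $s_j$. It shows that the current algebra contains $T_j(F_j)\in\kk^\times e_j$, and hence not $F_j$. So the word stays reduced, and the process stops.

Thus $C$ has a chain, and it is basic by Lemma \ref{chainlemma} c). The last assertion follows because basic coideal subalgebras are solvable. \qed

\section{Category \texorpdfstring{$\cO$}{O} for a Borel subalgebra}

We now prove Theorem A. Fix a chain for $B$. The characters of $B$ are as asserted, by Lemma \ref{chainlemma} b), c).

Let $\widetilde\cO_k$ be the category of $U_{\Gamma_k}$-modules generated by a finite-dimensional $D_k$-submodule. Let $\cF_k$ be the pullback along $T_{i_k}$ in a reflection step, and the mutation functor in a mutation step.

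\begin{proposition}\label{step}
The functor $\cF_k$ is an equivalence $\widetilde\cO_k\to\widetilde\cO_{k-1}$ and a module functor over $\Rep(U)$, and it preserves submodule lattices. For $M\in\widetilde\cO_k$ and every finite-dimensional $D_k$-module $Y$ we have
$$(\cF_kM)^{\fin}=\theta_k^*(M^{\fin}),\qquad\cF_k(U_{\Gamma_k}\otimes_{D_k}Y)\cong U_{\Gamma_{k-1}}\otimes_{D_{k-1}}\theta_k^*Y,$$
where the finite parts are taken for $D_{k-1}$ and $D_k$, respectively.
\end{proposition}
\begin{proof}
For a reflection this is transport of structure, and the module structure is given by $J_V$ as in Proposition \ref{functor} c).

Consider a mutation. Since $K_i\in D_k$, it acts locally finitely on every object of $\widetilde\cO_k$, so Proposition \ref{functor} applies. Let $N$ be any $U_{\Gamma_k}$-module. The element $y$ is invertible on its finite-dimensional $D_{k-1}$-submodules, so these lie in $\cG N$. By Lemma \ref{chainlemma} b), they are exactly the finite-dimensional $D_k$-submodules of $\cG N$. This gives the first formula.

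It also shows that every $N\in\widetilde\cO_{k-1}$ is generated by $\cG N$, and so has the form $\cF M$. By Proposition \ref{functor} b), a $D_k$-submodule generates $M$ iff it generates $\cF M$. Hence $\cF$ restricts to an equivalence $\widetilde\cO_k\to\widetilde\cO_{k-1}$.

Finally, for every $N$,
$$\Hom\big(\cF(U_{\Gamma_k}\otimes_{D_k}Y),N\big)=\Hom_{D_k}(Y,\cG N)=\Hom_{D_{k-1}}(\theta_k^*Y,N),$$
which proves the second formula.
\end{proof}

\begin{proof}[Proof of Theorem A]
The composite $\cF_B=\cF_1\cdots\cF_m$ is an equivalence $\widetilde\cO_m\to\widetilde\cO_0$. It preserves submodule lattices and sends $M(\lambda)$ to $U_B\otimes_B\kk_{\chi_\lambda}$.

The objects of $\widetilde\cO_m$ are the finitely generated $U_\Gamma^{\geq0}$-locally finite modules. For these, Proposition \ref{step} gives
$$(\cF_BM)^{\fin}=\vartheta^*M .$$
By Lemma \ref{chainlemma} b) and Section \ref{O}, this $B$-module has no non-split self-extension of a character as a subquotient iff $\kk[\Gamma]$ is semisimple on $M$. So $\cF_B$ restricts to an equivalence $\cO_\Gamma\to\cO_B$. The remaining assertions are inherited from $\cO_\Gamma$.
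\end{proof}

\section{Induction of one-dimensional characters}

We keep the chain. For $\mu\in\Gamma^*$ put
$$M_k=\cF_{k+1}\cdots\cF_mL(\mu),\qquad L_B(\mu)=M_0 .$$
Each $M_k$ is irreducible and is generated by a $D_k$-eigenvector. To induce $L_B(\mu)$ from $U_B$ to $U$, we need to know which case of Lemma \ref{dichotomy} occurs in each mutation step.

\subsection{Local nilpotency}

\begin{lemma}\label{nilp}
In a mutation step $k$ with index $i$, the element $F_i$ is locally nilpotent on $M_k$ iff $\beta_k\in\Phi(\mu)$.
\end{lemma}
\begin{proof}
The element $E_i\in D_k$ kills the generating eigenvector, so it is locally nilpotent on $M_k$. For $l\geq k$, let $(E',F',K')$ be the image of $(E_i,F_i,K_i)$ under the Lusztig automorphisms of the steps $k+1,\dots,l$. Then $K'\in D_l$ is diagonalizable on $M_l$. We claim that $E'$ is locally nilpotent on every $M_l$, and that the local nilpotency of $F'$ on $M_l$ does not depend on $l$.

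Only a mutation step $l>k$ needs an argument. Put $K=K_{i_l}$ and $t=q_{i_l}^{-2}$. Let $\widehat M_l$ be the module of formal sums of $K$-eigenvectors in $M_l$ whose eigenvalues lie in finitely many sets $at^{\N_0}$. The map $v\mapsto g_lv$ is an $A$-linear embedding of $\theta_l^*M_l$ into $\widehat M_l$, so it extends to an embedding $M_{l-1}\subset\widehat M_l$. By orthogonality, $E',F',K'$ commute with $K$ and act componentwise.

A $K$-eigenvector $v\in M_l$ is the leading component of $g_lv$. So local nilpotency of $E'$ or $F'$ passes from $M_{l-1}$ to $M_l$. Conversely, let both be locally nilpotent on $M_l$, and let $n\in M_{l-1}$ be a $K'$-eigenvector with $E'^{\,s}n=0$. All components of $n$ lie in finite-dimensional $U_q(\sl_2)$-modules, have the same $K'$-eigenvalue, and are killed by $E'^{\,s}$. So a single power of $F'$ kills all of them. This proves the claim.

For $l=m$ we obtain elements $E',F'$ of weights $\pm\beta$ acting on $L(\mu)$, where $\beta=\beta_k$. If $\beta\in\Phi(\mu)$, then $F'$ is locally nilpotent, because $L(\mu)$ has finitely many weights in each coset of $\Z\Phi(\mu)$.

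Conversely, let $F'$ be locally nilpotent. Then the set of weights of $L(\mu)$ is stable under affine maps whose linear parts are $s_\beta$ and the reflections of $\Phi(\mu)$. For $\alpha_j\notin\Phi(\mu)$ it contains a ray in direction $-\alpha_j$. Hence the group $W'$ generated by these reflections sends $\alpha_j$ only to positive roots.

Suppose $\beta\notin\Phi(\mu)$. After changing the sign of $\beta$ and conjugating by the Weyl group of $\Phi(\mu)$, we may assume that $\beta>0$ and $(\beta,\alpha)\leq0$ for all simple $\alpha\in\Phi(\mu)$. Then $(\beta,\alpha_j)>0$ for some $\alpha_j\notin\Phi(\mu)$. So $s_\beta\alpha_j<0$, a contradiction.
\end{proof}

\subsection{Clifford theory}

For $\nu\in\Lambda$, write ${}^\nu N$ for the twist of a module $N$ by conjugation with $K_\nu$. Put $\Gamma'=r_0^{-1}\Gamma(\mu)$, which contains $\Gamma_0$.

\begin{proposition}\label{stab}
The module $L_B(\mu)$ extends to a $U_{\Gamma'}$-module $\tilde L$. If ${}^\nu L_B(\mu)\cong L_B(\mu')$, then $\mu=\mu'$ and $\nu\in\Gamma'$.
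\end{proposition}
\begin{proof}
Extend $L(\mu)$ to $U_{\Gamma(\mu)}$. By Lemmas \ref{dichotomy} a) and \ref{nilp}, the mutation steps with $\beta_k\in\Phi(\mu)$ do not change $M_k$, and we omit them. For the other mutation steps, the lattice $r_k^{-1}\Gamma(\mu)$ satisfies the hypothesis of Section \ref{mut}. The mutation functor for this lattice restricts to the one for $\Gamma_k$, since both invert the same operator $\theta_k(K_{i_k})$. Performing the remaining steps gives $\tilde L$.

For the second claim, let $M'_k$ be the modules attached to $\mu'$. Suppose that ${}^\nu M_{k-1}\cong M'_{k-1}$. We follow this isomorphism through step $k$, with index $i$.
\begin{itemize}
\item In a reflection step, ${}^{s_i\nu}M_k\cong M'_k$.
\item In a mutation step with $\beta_k\in\Phi(\mu)$, the element $F_i$ is locally nilpotent on $M_{k-1}\cong M_k$. So it is locally nilpotent on $M'_{k-1}$, and hence on $M'_k$. Lemma \ref{dichotomy} a) gives ${}^\nu M_k\cong M'_k$.
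\item In any other mutation step, $y$ has an eigenvector in $M'_{k-1}$. So $y_a$ has one in $M_{k-1}$, where $a=cq^{\pm(\nu,\alpha_i)}$. By Lemma \ref{dichotomy} b), $(\nu,\alpha_i^\vee)$ is even. Twisting by $\alpha_i\in\Gamma_k$ is inner, so we may assume $\nu\perp\alpha_i$. The twist then commutes with $\cF_k$, and ${}^\nu M_k\cong M'_k$.
\end{itemize}
We have thus found that $(r_0\nu,\beta^\vee)$ is even for all $\beta\in\Sigma\setminus\Phi(\mu)$. At the end of the chain, $L(\mu')$ is a twist of $L(\mu)$ by some $K_\nu$. Such a twist fixes the Cartan part and rescales the other generators, so $\mu'=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem B]
A character $\eta$ of $\Gamma(\mu)/\Gamma\cong\Gamma'/\Gamma_0$ defines an automorphism of $U_{\Gamma'}$ that multiplies each homogeneous component by a sign. Let $\tilde L_\eta$ be the corresponding twist of $\tilde L$, and put
$$L_B(\mu,\eta)=U\otimes_{U_{\Gamma'}}\tilde L_\eta .$$
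As a $U_B$-module this is the direct sum of the ${}^\nu L_B(\mu)$ for $\nu\in\Lambda/\Gamma'$. By Proposition \ref{stab} the summands are pairwise non-isomorphic, and the $K_\nu$ permute them transitively. So $L_B(\mu,\eta)$ is irreducible.

By the same proposition, $L_B(\mu,\eta)$ determines $\mu$. It also determines $\eta$, because its $L_B(\mu)$-isotypic part is $\tilde L_\eta$ and $\End\,L_B(\mu)=\kk$. Since $U_{\Gamma'}\otimes_{U_B}L_B(\mu)\cong\bigoplus_\eta\tilde L_\eta$, we have
\begin{equation}\label{ind}
U\otimes_{U_B}L_B(\mu)\cong\bigoplus_\eta L_B(\mu,\eta).
\end{equation}

a) By Theorem A, $V(B,\chi_\lambda)=U\otimes_{U_B}\cF_BM(\lambda)$. Induction from $U_B$ is exact, so the claim follows from \eqref{ind}. Every irreducible module with a $B$-eigenvector is a quotient of some $V(B,\chi_\lambda)$, so it belongs to our family. Conversely, $L_B(\mu,\eta)\supset L_B(\mu)$ contains a $B$-eigenvector.

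b) The module $\cF_BM(\lambda)$ has head $L_B(\lambda)$. Therefore
$$\Hom_U\big(V(B,\chi_\lambda),L_B(\mu,\eta)\big)=\bigoplus_{\nu\in\Lambda/\Gamma'}\Hom_{U_B}\big(L_B(\lambda),{}^\nu L_B(\mu)\big).$$
By Proposition \ref{stab}, this is one-dimensional for $\mu=\lambda$ and zero otherwise.

Let $L(\mu)$ be the socle of $M(\lambda)$. All $F_j$ are injective on it, so $\Phi(\mu)$ is empty and $U\otimes_{U_B}L_B(\mu)$ is irreducible. This submodule is the socle of $V(B,\chi_\lambda)$ over $U_B$. It contains every irreducible $U$-submodule, since these are semisimple over $U_B$.

c) If $M(\lambda)$ is irreducible, then $\Phi(\lambda)$ is empty and $\Gamma(\lambda)=\Gamma$. So by a), $V(B,\chi_\lambda)$ is irreducible iff $M(\lambda)$ is. Now use Section \ref{O}.

d) If $\Sigma\subset\Phi(\mu)$, then $\Gamma'=\Lambda$ and all mutation steps were omitted in the construction of $\tilde L$. So $L_B(\mu,\eta)$ is a highest weight module twisted by Lusztig automorphisms.

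Otherwise take the smallest $k$ with $\beta_k\notin\Phi(\mu)$. By Lemma \ref{dichotomy} b), $K_{i_k}$ has no eigenvector in $M_{k-1}$. The module $L_B(\mu)$ is a twist of $M_{k-1}$ by Lusztig automorphisms. So some $K_\beta$ with $\beta\in\Gamma_0$ has no eigenvector in any ${}^\nu L_B(\mu)$.
\end{proof}

\section{Examples \texorpdfstring{$A_1$ and $A_2$}{A1 and A2}}

\subsection{Example \texorpdfstring{$A_1$}{A1}}

The quantum Weyl algebra $B=\langle x,y\rangle$ has a chain consisting of one mutation. Here $\Gamma=\Lambda$ and $U_B=U$, so $\cO_B$ is a category of $U$-modules equivalent to the usual category $\cO$. By \eqref{weyl},
$$\chi_\lambda(y)=\lambda(\alpha)^{-1},\qquad\chi_\lambda(x)=\gamma\,\lambda(\alpha).$$
The module $V(B,\chi_\lambda)$ is reducible iff $\lambda(\alpha)=\pm q^n$ for some $n\geq0$, and then it has a quotient of dimension $n+1$. This agrees with \cite[Lemma 4.8]{LV19}. We also see that the kernel is again an induced module, and that it is irreducible.

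\subsection{Example \texorpdfstring{$A_2$}{A2}}

Sections 7.1 and 7.2 of \cite{LV19} describe two non-standard Borel subalgebras of $U_q(\sl_3)$. Both contain a quantum Weyl algebra at $\alpha_1$ and have $L_B=\Z(\alpha_1+2\alpha_2)$. The first is a mutation of $U^{\geq0}$, and the second is a mutation of $T_2^{-1}(U^{\geq0})$. In both cases $U_B=U_{\Gamma_0}$ with $\Gamma_0=\Z\alpha_1+2\Z\alpha_2$, which has index $2$. Theorem B gives the following table, where the last column is for transcendental $q$.

\begin{center}
\begin{tabular}{c|c|c|c}
 & $\Sigma$ & the head has two summands iff & length of $V(B,\varepsilon)$\\
\hline
first & $\{\alpha_1\}$ & $F_1$ is locally nilpotent on $L(\lambda)$ & $9$\\
second & $\{\alpha_1+\alpha_2\}$ & $L(\lambda)$ is finite-dimensional & $7$
\end{tabular}
\end{center}

Indeed, the Verma module of highest weight zero has six composition factors. Three of them split in the first case, and one splits in the second.

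For $\chi=\varepsilon$ the two irreducible quotients can be seen directly. The character of $U$ with $K_1\mapsto1$ and $K_2\mapsto-1$ agrees with $\varepsilon$ on $B$, so both are quotients of $V(B,\varepsilon)$.

\section{Outlook}

We end with three questions that our methods leave open.
\begin{enumerate}
\item Proposition \ref{functor} applies to all weight modules. By Lemma \ref{dichotomy}, it turns each irreducible weight module on which $F_i$ is injective into a family of irreducible non-weight modules, whose isomorphism classes determine $c\in\kk^\times/q_i^{2\Z}$. Is there an intrinsic description of the modules obtained by iterating this construction?
\item The data $\Sigma$ and $\vartheta$ were defined through a chain. It would be useful to have a direct criterion for when irreducible modules attached to two different Borel subalgebras are isomorphic.
\item The series $\psi$ has poles when $q$ is a root of unity, so that case, raised in \cite{LV19}, needs a different approach.
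\end{enumerate}

\end{document}
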